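\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\RE}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\qedsymbol}{{\it Q.E.D.}}

\begin{document}

\title[Stable future singularities in phantom cosmology]{Stable formation of Big Rip, Big Freeze and Sudden Singularities in phantom cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein equations coupled to a phantom scalar field and to collisionless matter, without any symmetry. For every unbounded increasing potential whose logarithmic derivative does not decay exponentially, we prove that the expanding phantom FLRW universes are nonlinearly stable up to their future boundary. The potential may be arbitrarily steep. On every closed manifold we obtain open sets of data ending in a Big Rip, a Big Freeze or a Sudden Singularity. For convex potentials, three explicit integrals decide which fate occurs.
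\end{abstract}

\maketitle

\section{Introduction}

A universe filled with dark energy whose pressure to density ratio $w$ is less than $-1$ may end in finite time while it is still expanding. The best known scenario is the Big Rip of Caldwell, Kamionkowski and Weinberg \cite{caldwell}, \cite{ckw}. The Big Freeze and the Sudden Singularity of Barrow \cite{barrow} are two others (see \cite{not} for the classification). These predictions were made for FLRW metrics, and whether they survive the loss of symmetry has been debated for twenty years. The formal expansions of Giovannini \cite{giovannini} and of Barrow, Cotsakis and Tsokaros \cite{bct} suggest that they do. On the other hand, Fabris and Gon\c{c}alves \cite{fg}, and Bronnikov, Fabris and Gon\c{c}alves \cite{bfg}, found that the Bardeen potential of a phantom scalar field diverges when $w\leq-5/3$, and proposed that inhomogeneities could then prevent the Big Rip. Barrow and Lip \cite{bl} obtained the same threshold for linearized fluid perturbations. Recently Simpson, Bolejko and Walters \cite{sbw} observed numerically, in a model without spatial propagation, that large shear and Weyl curvature can stop the Big Rip.

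On the rigorous side, Bachelot \cite{bachelot} described Klein-Gordon test fields on prescribed FLRW backgrounds with such singularities, by a conformal rescaling and the time integrability of the singular coefficients. For the nonlinear Einstein equations there are stability theorems for future complete accelerating universes, due to Friedrich \cite{friedrich} and Ringstr\"om \cite{r08}, \cite{r09}, \cite{r13} among others, and for the Big Bang \cite{bo}, \cite{frs}, \cite{opr}. To our knowledge, no nonlinear stability theorem is known for the future singularities of a phantom universe. Even for FLRW metrics, Faraoni \cite{faraoni} left open the problem of a sharp criterion on the potential for a finite lifetime. Examples were studied by Sami and Toporensky \cite{st}, and Kujat, Scherrer and Sen \cite{kss} derived the condition $\int\sqrt V/V'<\infty$ by neglecting the acceleration of the field. This paper deals with both problems.

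We consider a spacetime of dimension $n+1$, $n\geq3$, with signature $(-,+,\dots,+)$, and the system
\begin{equation}\label{E}
\Ric_g=-d\phi\otimes d\phi+\frac{2V(\phi)}{n-1}\,g+T-\frac{\tr_gT}{n-1}\,g,
\qquad \Box_g\phi+V'(\phi)=0 .
\end{equation}
The minus sign makes $\phi$ a {\it phantom} field. $T$ is the stress tensor of a distribution $f\geq0$ of particles of unit mass, which is constant along the geodesic flow (Vlasov equation) and has compact support in momentum. The case $f=0$ is allowed. The potential is smooth on an open interval containing $[0,\phi_+)$, where $0<\phi_+\leq\infty$, and we assume
\begin{equation}\label{V}
V>0,\qquad \lim_{\phi\to\phi_+}V(\phi)=\infty,\qquad
\inf_{0\leq\phi<\phi_+}e^{\gamma\phi}\frac{V'(\phi)}{V(\phi)}>0,\qquad \gamma:=\frac1{2\sqrt n}.
\end{equation}
There is no upper bound on $V'/V$ and no condition on the higher derivatives. In particular $w$ may oscillate or tend to $-\infty$.

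Let $a$, $H$, $t\in[0,t_+)$ be the scale factor, the Hubble parameter and the cosmic time of a flat FLRW solution with $f=0$. Our main result, Theorem \ref{main}, concerns data whose suitably rescaled deviation from this solution is bounded, and for which $a\sqrt V$ is large. Their future development is
$$
g=-e^{2u}dt^2+a^2h,\qquad u\to0,\quad h\to h_+\ \text{ in }C^\infty\ \text{ as }t\to t_+,
$$
where $h_+$ is a Riemannian metric. The scalar curvature blows up along every future inextendible causal curve, and the Weyl tensor is negligible in comparison. Such data exist on every closed manifold. The theorem is also local in space: if the hypotheses hold on a ball, nothing outside this ball can prevent the singularity.

We deduce in Theorem \ref{stab} the nonlinear stability of the expanding phantom FLRW universes, for the three signs of the spatial curvature. The same holds for the Bianchi models other than type IX, with arbitrarily large shear and matter density. For $n=3$ and $V=e^{\lambda\phi}$ we have $w\to-1-\lambda^2/3$, and the theorem applies to every $\lambda>0$. Hence the growth of the Bardeen potential found in \cite{bfg}, \cite{fg} does not destroy the Big Rip.

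The type of the singularity is governed by
\begin{equation}\label{J}
J_t:=\int_0^{\phi_+}\frac{\sqrt V}{V'}\,d\phi,\qquad
J_a:=\int_0^{\phi_+}\frac{V}{V'}\,d\phi,\qquad
J_H:=\int_0^{\phi_+}\sqrt V\,d\phi .
\end{equation}
Assume that
\begin{equation}\label{convex}
\inf_{[0,\phi_+)} VV''/V'^2>-\infty,
\end{equation}
which is true if $V$ is convex. Then $t_+$, $\sup a$, $\sup H$ are finite exactly when $J_t$, $J_a$, $J_H$ respectively are finite (Theorem \ref{type}). This proves the criterion of \cite{kss} and gives the four stable fates of Figure \ref{table}. Some hypothesis beyond monotonicity is needed: we construct an increasing potential for which the Big Rip is unstable, and for which the finiteness of the lifetime depends on the data.

\begin{figure}[h!]
{\small
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Fate}&\text{Condition}&t_+&\lim a&\lim H&\text{Examples of }V\ (q>0)\\
\hline
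\text{Little Rip}&J_t=\infty&\infty&\infty&\infty&(1+\phi)^q,\ q\leq4\\
\hline
\text{Big Rip}&J_t<\infty=J_a&<\infty&\infty&\infty&(1+\phi)^q,\ q>4\\
&&&&&\exp\left((1+\phi)^q\right),\ q\leq2\\
\hline
\text{Big Freeze}&J_a<\infty=J_H&<\infty&<\infty&\infty&\exp\left((1+\phi)^q\right),\ q>2\\
&&&&&(\phi_+-\phi)^{-q},\ q\geq2\\
\hline
\text{Sudden}&J_H<\infty&<\infty&<\infty&<\infty&(\phi_+-\phi)^{-q},\ q<2\\
\hline
\end{array}
$$}
\caption{The stable fates under (\ref{V}) and (\ref{convex}).}
\label{table}
\end{figure}

We take $\phi$ as a time function, as was done for ordinary scalar fields in \cite{amv} and \cite{bo}. This synchronizes the singularity, and no spatial derivative ever falls on $V$. The energy estimates use a variant of the Einstein-Christoffel variables of Anderson and York \cite{ay}. As in Fournodavlos, Rodnianski and Speck \cite{frs}, the high order energies are allowed to blow up at a rate independent of their order, and the argument is closed by interpolation. The difficulty here is that a general $V$ gives neither a self-similar background nor decay in powers of $a$ or $H$, which may both stay bounded. We overcome it by estimating all the singular coefficients with the single quantity $a\sqrt V$, and by controlling the lapse with the Hamiltonian constraint.

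\section{The Cauchy Problem in Conformal Time}

A set of data on a manifold $\Sigma$ consists of the induced metric $\bar g$, the shape operator $k$, the field $\phi$, its normal derivative $\varpi$, and $f$, viewed as a function on $T^*\Sigma$. The sign of $k$ is such that $\theta:=\tr k$ is positive for an expansion. All data are smooth and satisfy the constraint equations.

We use the standard local theory. The data have a unique maximal globally hyperbolic development. In the domain of dependence of a subset of $\Sigma$, the solution depends only on the data on this subset. On a compact slab, it depends continuously on the data in the $C^\infty$ topology, the supports of $f$ being kept in a fixed compact set. These facts are proved in \cite{r13} for the usual sign of $d\phi\otimes d\phi$. The sign plays no role in them: in wave gauge the stress tensor is a lower order term, and the propagation of the gauge only requires it to be divergence free.

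Put $m:=\sqrt{n(n-1)}$. A {\it reference solution} is a flat FLRW solution with $f=0$, $H>0$ and $\Pi:=d\phi/dt>0$, starting at some $\phi_1\in[0,\phi_+)$. With a prime denoting $d/d\phi$, it is given by
\begin{equation}\label{ref}
m^2H^2+\Pi^2=2V,\qquad H'=\frac{\Pi}{n-1},\qquad \frac{a'}a=\frac H\Pi ,
\end{equation}
and it satisfies $\Pi'=V'/\Pi-nH$. Given $M\geq1$, we call it {\it $M$-admissible} if at $\phi=\phi_1$
\begin{equation}\label{adm}
a\geq1,\qquad H\geq M^{-1},\qquad \Pi\geq M^{-1}e^{-\gamma\phi}H,\qquad aH\geq M^{-1}e^{4\gamma\phi}.
\end{equation}
The cosmic time $t\in[0,t_+)$ and the conformal time $\tau\in[0,\tau_+)$ vanish at $\phi_1$ and satisfy $dt=a\,d\tau=d\phi/\Pi$. A dot denotes $\partial_\tau$. We introduce
$$
L:=a\sqrt V,\qquad \HH:=aH,\qquad P:=a\Pi,\qquad B:=\frac{aV'}{\Pi},\qquad \omega:=\HH+P+B,
$$
and $L_1:=L(\phi_1)$. The following lemma, proved in the Appendix, contains all that the proof of Theorem \ref{main} needs about the potential.

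\begin{Lemma}\label{back}
An $M$-admissible reference solution exists on $[\phi_1,\phi_+)$, and $L$ increases to infinity. There is $C=C(n,V,M)$ such that, for $0<\delta\leq\frac12$,
\begin{gather}
M^{-1}a\leq\HH\leq L,\qquad P^2\geq C^{-1}L^{3/2},\label{b1}\\
\int_\tau^{\tau_+}\left(L^{\frac12-\delta}+\HH L^{-\delta}\right)d\tau'\leq C\delta^{-1}L(\tau)^{-\delta},\label{b2}\\
\ell(\tau):=\int_0^\tau\omega\,d\tau'\leq3n\log L(\tau)+C,\qquad \int_0^{\tau_+}\omega L^{-1/8}d\tau\leq C.\label{b3}
\end{gather}
\end{Lemma}

Now consider a solution of (\ref{E}) foliated by spacelike level sets of $\phi$, with $\varpi>0$. We transport the spatial coordinates along the unit normal $e_0$, and we define $h$, $u$, $K$ by
\begin{equation}\label{resc}
\bar g=a^2h,\qquad \varpi=\Pi e^{-u},\qquad k=H\,I+a^{-1}K,
\end{equation}
where $a,H,\Pi$ are evaluated at $\phi$. With $\tau=\tau(\phi)$, the metric is
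\begin{equation}\label{gauge}
g=-\varpi^{-2}d\phi^2+\bar g=a^2\left(-e^{2u}d\tau^2+h\right).
\end{equation}
The symbols $\nabla$, $\sharp$, $\flat$ refer to $h$. We write $\MM$ for any tensor of the form
$$
\MM=a^{-1}\int G(a^{-1},h,u,p)\,f(\tau,x,p)\,dp,
$$
where $G$ is a universal function, smooth up to $a^{-1}=0$.

\begin{Proposition}
The unknowns (\ref{resc}) satisfy
\begin{align}
\dot h&=2e^uK^\flat+2\HH(e^u-1)h,\label{eh}\\
\dot u&=e^u\tr K+n\HH(e^u-1)-B(e^{2u}-1),\label{eu}\\
\dot K&=e^u\left(\nabla^2u+du\otimes du-\Ric_h\right)^\sharp+\frac{e^u-1}{n-1}P^2I\label{eK}\\
&\qquad+\HH K-e^u\left(n\HH K+\HH(\tr K)I+(\tr K)K\right)+\MM,\notag
\end{align}
and the constraints
\begin{gather}
P^2(1-e^{-2u})=2(n-1)\HH\tr K+R_h+(\tr K)^2-\tr(K^2)+\MM,\label{ham}\\
\operatorname{div}_hK-d\tr K=\MM.\label{mom}
\end{gather}
The unit timelike ($\epsilon=1$) and null ($\epsilon=0$) geodesics, parametrized by $\tau$, are the orbits on $T^*\Sigma$ of the Hamiltonian $\mathfrak h_\epsilon:=e^u(\epsilon a^2+|p|_h^2)^{1/2}$. Along them, if $\xi$ is the affine parameter,
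\begin{equation}\label{geo}
\frac{d}{d\tau}|p|_h^2=-\dot h(p^\sharp,p^\sharp)-2\mathfrak h_\epsilon\,du(p^\sharp),\qquad
\frac{d\xi}{d\tau}=\frac{a^2e^{2u}}{\mathfrak h_\epsilon}.
\end{equation}
The Vlasov equation is $\dot f+\Lambda f=0$, where $\Lambda$ is the Hamilton field of $\mathfrak h_1$.
\end{Proposition}

\begin{proof}
The lapse is $N=ae^u$ and $\partial_\tau=Ne_0$. Equation (\ref{eh}) is the definition of $k$. Since the gradient of $\phi$ is $-\varpi e_0$, the wave equation reads $e_0\varpi+\theta\varpi=V'$. Subtracting $\dot\Pi/\Pi=B-n\HH$ from the resulting expression for $\dot\varpi/\varpi$, we get (\ref{eu}). The spatial components of (\ref{E}) are
$$
e_0k=-\bar g^{-1}\Ric_{\bar g}-\theta k+N^{-1}\bar g^{-1}\nabla^2N+\frac{2V-\tr_gT}{n-1}I+\bar g^{-1}T .
$$
They give (\ref{eK}), because $\dot K=\HH K+a(\dot k-\dot HI)$, $a\dot H=P^2/(n-1)$ and $2a^2V=m^2\HH^2+P^2$. The Gauss and Codazzi equations
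$$
R_{\bar g}+\theta^2-\tr(k^2)=2V-\varpi^2+2T(e_0,e_0),\qquad \operatorname{div}k-d\theta=T(e_0,\cdot)
$$
give (\ref{ham}) and (\ref{mom}). With $E_p:=(1+a^{-2}|p|_h^2)^{1/2}$, the components $T(e_0,e_0)$, $T(e_0,\partial_\alpha)$, $T_{\alpha\beta}$ are the integrals of $E_p$, $-p_\alpha$, $p_\alpha p_\beta/E_p$ against $a^{-n}(\det h)^{-1/2}f\,dp$. As $n\geq3$, the matter terms have the form $\MM$. Finally the mass shell is $-p_\tau=\mathfrak h_\epsilon$, and (\ref{geo}) follows from Hamilton's equations.
\end{proof}

\section{Up to the Singularity (No Symmetry)}

In this part $(\Sigma,\hat h)$ is either a closed Riemannian manifold of dimension $n$, or the closed Euclidean ball $\{|x|\leq2\}$. We put $\Sigma_\tau:=\Sigma$ in the first case, $\Sigma_\tau:=\{|x|\leq2-6\tau\}$ in the second, and
$$
\DD:=\{(\tau,x);\ 0\leq\tau<\tau_+,\ x\in\Sigma_\tau\}.
$$
The connection $D$, the pointwise norms and the volume element are those of $\hat h$, and $\|\cdot\|_j$ is the norm of $H^j(\Sigma_\tau)$. The norms of $f$ and $\Lambda$ are taken on $\{x\in\Sigma_\tau,\ |p|\leq9M\}$, with a fixed metric on $T^*\Sigma$.

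\begin{Theorem}\label{main}
There is an integer $s$, depending only on $n$, with the following property. Assume (\ref{V}) and let $M\geq1$. Then there exist $L_*$ and $C$, depending only on $V$, $M$ and $(\Sigma,\hat h)$, such that the following holds. Take an $M$-admissible reference solution with $L_1\geq L_*$, and data on $\Sigma$ with $\phi=\phi_1$, $\varpi>0$, that satisfy
\begin{equation}\label{data}
\begin{gathered}
\tfrac12\hat h\leq h\leq2\hat h,\qquad \operatorname{supp}f\subset\{|p|\leq M\},\\
\|h\|_{s+1}+\|u\|_{s+1}+\|K\|_s+\|Pu\|_s+\|f\|_s\leq M.
\end{gathered}
\end{equation}
Then the solution exists in the form (\ref{gauge}) on all of $\DD$, and
\begin{equation}\label{c1}
\|h(\tau)-h(0)\|_{C^2}\leq CL_1^{-1/8},\qquad \|K\|_\infty\leq C,\qquad P^2\|u\|_\infty\leq C\HH .
\end{equation}
Moreover there are a smooth Riemannian metric $h_+$ and a smooth function $f_+$ such that, over $\Sigma_{\tau_+}$ and for every $j$,
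\begin{equation}\label{c2}
\|h-h_+\|_{C^j}+\|u\|_{C^j}+\|f-f_+\|_{C^j}=O(L^{-1/4}),\qquad \tau\to\tau_+ .
\end{equation}
\end{Theorem}

The proof rests on a pointwise estimate and an energy estimate. The constants $C$ are as in the statement, $C_j$ may also depend on $j$, and $c_n$ depends {\it only} on $n$. We always suppose that $L_*\geq1$ is large enough. In particular $\tau_+\leq1/12$, by (\ref{b2}) with $\delta=1/2$. In both lemmas we consider a solution with data (\ref{data}) which satisfies, on some interval $[0,\tau_*)$,
\begin{equation}\label{boot}
\begin{gathered}
\tfrac14\hat h\leq h\leq4\hat h,\qquad |u|\leq1,\qquad \operatorname{supp}f\subset\{|p|\leq8M\},\\
Y:=1+\|h\|_{C^4}+\|u\|_{C^4}+\|K\|_{C^2}+\|f\|_{C^1}\leq L^{1/8}.
\end{gathered}
\end{equation}

\begin{Lemma}\label{point}
Under (\ref{boot}), the estimates (\ref{c1}) hold, $f$ is supported in $\{|p|\leq4M\}$, and
\begin{equation}\label{usmall}
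\|u\|_\infty\leq CL^{-3/8},\qquad \|u\|_{C^2}\leq CL^{-1/8}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $f$ is constant along its characteristics, $|\MM|\leq C$. Hence (\ref{ham}) gives
$$
P^2|u|\leq C(\HH Y+Y^2)\leq CL^{9/8},
$$
and the first bound in (\ref{usmall}) follows from (\ref{b1}). The second one follows from $\|u\|_{C^2}^2\leq C\|u\|_\infty\|u\|_{C^4}$. Then (\ref{eh}) implies
$$
\|\dot h\|_{C^2}\leq C\left(L^{1/8}+\HH L^{-1/8}\right)\|h\|_{C^2}.
$$
By (\ref{b2}), the Gronwall lemma and $a\leq M\HH$, we obtain
\begin{equation}\label{integr}
\int_0^{\tau_*}\left(\|\dot h\|_{C^2}+a\|u\|_{C^2}\right)d\tau\leq CL_1^{-1/8}.
\end{equation}
This proves the first estimate of (\ref{c1}). By (\ref{geo}), the derivative of $|p|_h$ along a characteristic is bounded by $C(|\dot h|+a|Du|)(1+|p|_h)$. Initially $|p|_h\leq\sqrt2M$ on the support of $f$. Thus $|p|_h\leq2M$ and $|p|\leq4M$ there at all times.

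To estimate $K$, we multiply (\ref{ham}) by $(e^u-1)/(1-e^{-2u})=\frac12+O(|u|)$ and get
$$
\frac{e^u-1}{n-1}P^2=\HH\tr K+O\left(\HH|u|Y+Y^2\right).
$$
The leading term cancels the term $-\HH(\tr K)I$ in (\ref{eK}), so that
$$
\dot K+(n-1)\HH K=O\left(\HH|u|Y+Y^2\right)=O\left(\HH L^{-1/4}+L^{1/4}\right).
$$
As $\HH>0$, (\ref{b2}) yields $|K|\leq C$. Returning to (\ref{ham}) we find $P^2|u|\leq C(1+\HH)\leq C\HH$.
\end{proof}

\begin{Lemma}\label{energy}
There is $A$, depending only on $n$, such that under (\ref{boot}) we have for every $j$
$$
\|h\|_{j+1}+\|u\|_{j+1}+\|K\|_j+\|f\|_j\leq C_j\,N_j\,L^{A},
$$
where $N_j$ is the initial value of $1+\|h\|_{j+1}+\|u\|_{j+1}+\|K\|_j+\|Pu\|_j+\|f\|_j$.
\end{Lemma}

\begin{proof}
We first write a symmetric hyperbolic system. Greek indices are spatial. We put
\begin{gather*}
W_\beta:=h^{\mu\nu}\left(D_\mu h_{\nu\beta}-\tfrac12D_\beta h_{\mu\nu}\right),\qquad Z:=Du-W,\qquad v:=Pu,\\
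F_{\nu\alpha\beta}:=\tfrac12\left(D_\nu h_{\alpha\beta}+h_{\nu\alpha}Z_\beta+h_{\nu\beta}Z_\alpha\right),\qquad X:=(K^\flat,F,Z).
\end{gather*}
The letter $G$ stands for tensors whose components in $\hat h$-orthonormal frames are universal smooth functions of $(h,u)$, and $*$ stands for a contraction. By (\ref{boot}), $|G|\leq c_n$. Solving the above relations for $Dh$ and then for $Du$, we see that both have the form $G*X$. We write $\RE$ for any sum of terms
$$
G*\operatorname{Riem}(\hat h),\quad G*X*X,\quad \MM,\quad \HH G*X,\quad PG*X,\quad BG*X .
$$
Differentiating (\ref{eh}) and (\ref{eu}) in space, we get
\begin{gather*}
D\dot h=2e^uDK^\flat+\RE,\qquad D_\beta\dot u=e^uh^{\mu\nu}D_\beta K^\flat_{\mu\nu}+\RE,\\
\dot W_\beta=e^uh^{\mu\nu}\left(2D_\mu K^\flat_{\nu\beta}-D_\beta K^\flat_{\mu\nu}\right)+\RE .
\end{gather*}
The constraint (\ref{mom}) says that $h^{\mu\nu}(D_\mu K^\flat_{\nu\beta}-D_\beta K^\flat_{\mu\nu})=\RE$. Therefore $\dot Z=\RE$. We also have the usual formula
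$$
(\Ric_h)_{\alpha\beta}=-\tfrac12h^{\mu\nu}D_\mu D_\nu h_{\alpha\beta}+\tfrac12\left(D_\alpha W_\beta+D_\beta W_\alpha\right)+G*Dh*Dh+G*\operatorname{Riem}(\hat h),
$$
which gives $\nabla^2u-\Ric_h=h^{\mu\nu}D_\mu F_\nu+\RE$. Since $\dot P/P=B-(n-1)\HH$, we arrive at
\begin{equation}\label{sys}
\begin{aligned}
\partial_\tau K^\flat&=e^uh^{\mu\nu}D_\mu F_\nu+\RE+PGv,&\qquad \dot Z&=\RE,\\
\dot F_\nu&=e^uD_\nu K^\flat+\RE,& \dot v&=\RE+\HH G_1(u)v+BG_2(u)v,
\end{aligned}
\end{equation}
where $G_1,G_2$ are universal smooth functions of $u$ alone.

We define $E_{-1}:=0$ and, for $j\geq0$,
$$
E_j^2:=1+a^{-2}\|f\|_j^2+\sum_{i\leq j}\int_{\Sigma_\tau}|D^iK^\flat|^2+h^{\mu\nu}\langle D^iF_\mu,D^iF_\nu\rangle+|D^iZ|^2+|D^iv|^2 .
$$
We use the Moser inequalities for products and compositions, and the commutator estimate (see \cite{taylor}, Chapter 13)
\begin{equation}\label{comm}
\|D^i(U_1*U_2)-U_1*D^iU_2\|_0\leq C_j\left(\|DU_1\|_\infty\|U_2\|_{j-1}+\|DU_1\|_{j-1}\|U_2\|_\infty\right),
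\end{equation}
valid for $1\leq i\leq j$. Their constants are uniform for balls with radius in $[1,2]$. Lemma \ref{point} gives $\|X\|_\infty+\|DG\|_\infty\leq C$ and $\|DX\|_\infty\leq CL^{1/8}$. By induction on $j$ we deduce
\begin{equation}\label{equiv}
\|h\|_{j+1}+\|u\|_{j+1}+\|G\|_{j+1}+\|K\|_j\leq C_jE_j,\qquad E_j(0)\leq C_jN_j .
\end{equation}
We apply $D^i$, $i\leq j$, to (\ref{sys}) and list the contributions to $\frac d{d\tau}E_j^2$. Put
$$
\Psi:=L^{1/8}+\omega L^{-1/8}.
$$

(1) Up to commutators, the principal terms add up to $2e^uh^{\mu\nu}D_\mu\langle D^iK^\flat,D^iF_\nu\rangle$. After an integration by parts they contribute at most $CE_j^2$. In the case of the ball there is also a boundary flux. It is at most $2e<6$ times the energy density, so it is absorbed by the motion of $\partial\Sigma_\tau$. By (\ref{comm}) and (\ref{equiv}), the commutators contribute at most $C_jL^{1/8}E_j^2$. The time derivative of $h^{\mu\nu}$ in the energy contributes at most $(C+c_n\HH)E_j^2$.

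(2) The $H^j$ norms of $G*\operatorname{Riem}(\hat h)$, $G*X*X$ and $\MM$ are at most $C_jE_j$. For $\MM$ we use the factor $a^{-1}$ in its definition.

(3) Consider the terms carrying a factor $\HH$, $P$ or $B$. When all the derivatives fall on $X$ or $v$, they contribute at most $c_n\omega E_j^2$. It remains to bound the commutators in $L^2$ by (\ref{comm}). For $G*X$ we get $C_jE_{j-1}$. For $PGv$ we get
$$
C_j\left(P+P\|v\|_\infty\right)E_{j-1}\leq C_j\omega E_{j-1},
$$
because $P\|v\|_\infty\leq C\HH$ by (\ref{c1}). For $G_1(u)v$ and $G_2(u)v$ we get
$$
C_j\left(\|v\|_{j-1}+\|u\|_j\|v\|_\infty\right)=C_j\left(\|v\|_{j-1}+\|u\|_\infty\|v\|_j\right)\leq C_j\left(E_{j-1}+L^{-3/8}E_j\right).
$$

(4) We write $\mathfrak h_1=ae^u+a^{-1}e^u|p|_h^2/(1+E_p)$. This shows that
$$
\|\Lambda\|_{C^1}\leq C\left(1+a\|u\|_{C^2}\right)\leq C\Psi,\qquad \|\Lambda\|_j\leq C_j\,aE_j .
$$
The spatial velocity of the characteristics is less than $6$, so the usual estimate for a transport equation gives
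$$
\frac d{d\tau}\|f\|_j^2\leq C_j\left(\|\Lambda\|_{C^1}\|f\|_j+\|\Lambda\|_j\|f\|_{C^1}\right)\|f\|_j\leq C_j\,a^2\Psi E_j^2 .
$$
The derivative of the weight $a^{-2}$ is negative.

Altogether,
$$
\dot E_j\leq\left(c_n\omega+C_j\Psi\right)E_j+C_j\,\omega E_{j-1}.
$$
By (\ref{b2}) and (\ref{b3}), $\int\Psi\,d\tau\leq C$. The Gronwall lemma and an induction on $j$ give
$$
E_j\leq C_jE_j(0)(1+\ell)^je^{c_n\ell}\leq C_jE_j(0)e^{(c_n+1)\ell}.
$$
We conclude with (\ref{b3}), (\ref{equiv}) and $a\leq ML$, taking $A:=3n(c_n+1)+1$.
\end{proof}

\begin{proof}[Proof of the Theorem]
We fix an integer $s\geq16(n+4)A$. By (\ref{data}), (\ref{b1}) and the Sobolev embedding, (\ref{boot}) holds with strict inequalities at $\tau=0$. Since $\varpi>0$, the local solution can be put in the form (\ref{gauge}). Let $[0,\tau_*)$ be the maximal interval on which it exists in this form and satisfies (\ref{boot}).

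The $L^2$ norms of $h,u,K,f$ are bounded by $C$, by Lemma \ref{point}. Their $H^s$ norms are bounded by $CL^A$, by Lemma \ref{energy}. Now $H^{n+4}$ embeds in $C^4$ in dimension $n$, and in $C^1$ in dimension $2n$. By interpolation,
$$
Y\leq CL^{A(n+4)/s}\leq CL^{1/16}\leq\tfrac12L^{1/8}.
$$
Together with Lemma \ref{point}, this improves every inequality of (\ref{boot}).

Suppose that $\tau_*<\tau_+$. Then all the spatial derivatives of the solution are bounded on $[0,\tau_*)$ by Lemma \ref{energy}, and so are all its derivatives, by the equations. The solution extends smoothly to $\tau=\tau_*$, where it induces data with $\varpi>0$. The local theory continues it beyond $\tau_*$, which is a contradiction. Hence $\tau_*=\tau_+$.

In the case of the ball, the local theory is applied at $0$ and at $\tau_*$ as follows. One extends the data smoothly to a larger ball, without imposing the constraints there, and solves the equations reduced by the wave gauge. The result solves (\ref{E}) in the domain of dependence of the original ball. This domain contains a slab of $\DD$, since the speed of light for $\hat h$ is at most $2e<6$.

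It remains to prove (\ref{c2}). The exponent $A$ does not depend on $j$. Interpolating with norms of arbitrarily high order, we get for all $j$ and $\varepsilon>0$
$$
\|h\|_{C^j}+\|K\|_{C^j}+\|f\|_{C^j}=O(L^\varepsilon),\qquad \|u\|_{C^j}=O(L^{\varepsilon-3/8}).
$$
The equations then give $\|\dot h\|_{C^j}+\|\dot f\|_{C^j}=O(L^{1/4}+\HH L^{-1/4})$, and we apply (\ref{b2}) with $\delta=1/4$.
\end{proof}

We now describe the geometry of these solutions. In the case of the ball, the interior of $\DD$ lies in the maximal development of any data set that contains the ball. Since $\tau_+\leq1/12$, the future causal curves issued from $\{\tau=0,\ |x|\leq1\}$ remain in $\DD$, and the statements below on curves refer to those.

\begin{Theorem}\label{geom}
The solutions of Theorem \ref{main} have the following properties.

(1) The scalar curvature satisfies $R_g\geq2V(\phi)$, and it tends to infinity along every future inextendible causal curve. If $\Sigma$ is closed, $\DD$ is the whole future of $\Sigma$ in the maximal development, and it has no $C^2$ extension to the future.

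(2) The timelike geodesics are all future incomplete if $t_+<\infty$, and all future complete otherwise. The same holds for the null geodesics with $t_+$ replaced by $\int_0^{t_+}a\,dt$.

(3) In orthonormal frames adapted to the foliation,
\begin{gather*}
k=HI+O(a^{-1}),\qquad V-\tfrac12\varpi^2=\tfrac12m^2H^2+O(H/a),\qquad T=O(a^{-n}),\\
\operatorname{Riem}(\bar g)=O(a^{-2}),\qquad \operatorname{Weyl}(g)=O(V/L).
\end{gather*}
\end{Theorem}

\begin{proof}
(1) The trace of (\ref{E}) is $R_g=\varpi^2+\frac2{n-1}\left((n+1)V-\tr_gT\right)$, and $\tr_gT\leq0$. The slabs $\{\tau\leq\tau_*\}$ of $\DD$ are compact, so $\tau\to\tau_+$ along each future inextendible causal curve. A timelike curve leaving $\DD$ to the future in a $C^2$ extension would thus reach a point near which $R_g$ is unbounded, which is impossible.

(2) By (\ref{geo}) and (\ref{integr}), $|p|_h$ is bounded along a timelike geodesic, and $\log|p|_h$ is bounded along a null one. Hence $d\xi/d\tau$ is comparable to $a$ in the first case and to $a^2$ in the second.

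(3) The first four estimates follow from (\ref{c1}) and the bounds on $f$ and its support. By the Gauss and Codazzi equations and the spatial components of (\ref{E}), the curvature components of $g$ differ from those of the reference solution by $O(a^{-2}(\HH+\|K\|_{C^1}))=O(V/L)$. The Weyl tensor of the reference solution is zero.
\end{proof}

The phantom energy density is $V-\frac12\varpi^2$, and the pressure $-V-\frac12\varpi^2$ tends to $-\infty$. So the lifetime, the spatial metric and the energy density of the solution are bounded exactly when they are bounded for the reference solution. In this sense the two have {\it the same fate}. If $a$ is bounded, (\ref{c2}) also shows that $g$ extends continuously to $t=t_+$.

\begin{Proposition}\label{any}
On every closed manifold $\Sigma$, there is a nonempty open set of data whose developments contain a Cauchy surface satisfying the hypotheses of Theorem \ref{main}.
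\end{Proposition}

\begin{proof}
Take any metric $\hat h$, any smooth compactly supported $f\geq0$ that is even in $p$, and $H,\Pi>0$ with $m^2H^2+\Pi^2=2V(0)$. For large $\lambda$, the data
$$
\bar g=\lambda^2\hat h,\quad k=HI,\quad \phi=0,\quad \varpi=\left(\Pi^2-\lambda^{-2}R_{\hat h}+2T(e_0,e_0)\right)^{1/2}
$$
satisfy the constraints. With $a(0)=\lambda$ we have $h=\hat h$, $K=0$ and $u=O(\lambda^{-2})$ in every $C^j$. Thus (\ref{adm}) and (\ref{data}) hold strictly with $M$ independent of $\lambda$, while $L_1\to\infty$ as $\lambda\to\infty$. Fix a large $\lambda$. For nearby data, $\{\phi=0\}$ is a Cauchy surface close to $\Sigma$, and the induced data still satisfy (\ref{data}), by continuous dependence.
\end{proof}

\section{Near a Homogeneous Universe}

We consider data on a closed manifold $\Sigma$ whose lift to the universal cover is invariant under a transitive group $\Gamma$ of isometries. We assume that one of the following holds:
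\begin{itemize}
\item[(i)] every $\Gamma$-invariant metric has nonpositive scalar curvature;
\item[(ii)] $\Gamma$ is the full isometry group of a round sphere.
\end{itemize}
This includes all FLRW data and, for $n=3$, the Bianchi types other than IX \cite{wald}. We write $\rho:=V-\frac12\varpi^2$, and $R$ for the scalar curvature of $\bar g$.

\begin{Theorem}\label{stab}
Assume (\ref{V}), and suppose that such data satisfy
\begin{equation}\label{hom}
0\leq\phi<\phi_+,\qquad \varpi>0,\qquad \theta>0,\qquad 2\rho>\max(R,0).
\end{equation}
Then there are a $C^\infty$ neighbourhood of these data, the supports of $f$ being kept in a given compact set, and one reference solution, such that the development of any data in this neighbourhood contains a Cauchy surface to which Theorem \ref{main} applies. In particular all these solutions satisfy (\ref{c1}), (\ref{c2}) and Theorem \ref{geom}, and they have the same fate as the homogeneous one.
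\end{Theorem}

\begin{proof}
As in \cite{r08}, we check the hypotheses of the main theorem on a late slice of the homogeneous solution. We start with an adaptation of Wald's argument \cite{wald}. Let $t$ be the proper time, $\sigma$ the trace free part of $k$, and $b:=\exp\left(\frac1n\int_0^t\theta\right)$. The Hamiltonian constraint reads
$$
S:=\frac{n-1}n\theta^2-2\rho=|\sigma|_{\bar g}^2-R+2T(e_0,e_0).
$$
The wave equation and the Raychaudhuri equation give
$$
\frac{d\varpi}{dt}=V'-\theta\varpi,\qquad \frac{d\rho}{dt}=\theta\varpi^2,\qquad
\frac{dS}{dt}=-\frac{2\theta}n\left(S+(n-1)Q\right),
$$
where $Q:=|\sigma|_{\bar g}^2+T(e_0,e_0)+\frac1{n-1}\tr_gT\geq0$. Thus $\varpi$ stays positive. As long as $\theta>0$, the functions $\rho$ and $b$ increase and $b^2S$ does not. In both cases (i) and (ii) we have $R\leq R_+b^{-2}$, with $R_+:=\max(R(0),0)$. Hence $\frac{n-1}n\theta^2\geq2\rho-R_+\geq2\rho(0)-R_+>0$. So $\theta$ is bounded below by a positive constant, and
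\begin{equation}\label{wald}
|S|+|\sigma|_{\bar g}^2\leq Cb^{-2}.
\end{equation}

Define $H_\rho>0$ by $m^2H_\rho^2=2\rho$, and put $\chi:=\theta/(nH_\rho)=(1+S/(2\rho))^{1/2}$. This function lies between two positive constants. With $\phi$ as variable,
$$
m^2H_\rho^2+\varpi^2=2V,\qquad H_\rho'=\frac{\chi\varpi}{n-1},\qquad \frac{b'}b=\frac{\chi H_\rho}\varpi .
$$
This is the system (\ref{app0}) of the Appendix. By (\ref{app2}),
$$
\varpi\geq ce^{-\gamma\phi}H_\rho,\qquad \left(\log(bH_\rho)\right)'\geq\frac{2\chi}{\sqrt{n-1}},
$$
for some $c>0$. The tensor fields of a given type with $\Gamma$-invariant lift form a finite dimensional space, so pointwise bounds on them imply bounds in every $C^j$. While $\phi$ stays in a compact subset of $[0,\phi_+)$, the quantities $t$, $\varpi^{\pm1}$, $\bar g^{\pm1}$, $k$ are bounded, and $f$ is transported by a smooth bounded vector field. Therefore the solution exists until $\phi\to\phi_+$. If $\phi_+=\infty$, then $bH_\rho\to\infty$, and $\chi\to1$ by (\ref{wald}). Since $4\gamma<2/\sqrt{n-1}$, we obtain $bH_\rho\geq ce^{4\gamma\phi}$. This bound is obvious if $\phi_+<\infty$.

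For each $\phi_1$ take the reference solution with $(a,H,\Pi)=(b,H_\rho,\varpi)$ at $\phi_1$. We have just shown that it is $M$-admissible with $M$ independent of $\phi_1$. On the slice $\{\phi=\phi_1\}$ we have $u=0$, $h=b^{-2}\bar g$ and
$$
K=b\sigma+\frac{bS}{m^2(\theta/n+H_\rho)}\,I,
$$
which is bounded by (\ref{wald}). The time $\int dt/b$ has a finite range, since $\theta$ is bounded below. In particular $\int|\sigma|_{\bar g}\,dt<\infty$, so $b^{-2}\bar g$ converges to a metric, which we take as $\hat h$. In the time $\int dt/b$, the Vlasov equation has the Hamiltonian $(b^2+|p|_h^2)^{1/2}$. The momenta stay bounded because $\int|\sigma|_{\bar g}\,dt<\infty$, and on bounded momenta the Hamilton field is uniformly bounded in every $C^j$. So $f$ is bounded in every $C^j$.

After increasing $M$, (\ref{data}) therefore holds strictly for all $\phi_1$ near $\phi_+$. As $L_1\geq\sqrt{V(\phi_1)}\to\infty$, we can fix such a $\phi_1$ with $L_1\geq L_*$. By continuous dependence on a compact slab, the level set $\{\phi=\phi_1\}$ of any nearby solution is a Cauchy surface on which (\ref{data}) still holds.
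\end{proof}

\section{The Type of the Singularity}

It remains to determine the fate of the reference solutions from the potential.

\begin{Theorem}\label{type}
Assume (\ref{V}). Every reference solution satisfies
$$
J_t<\infty\ \Rightarrow\ t_+<\infty,\qquad J_a<\infty\ \Rightarrow\ \sup a<\infty,\qquad J_H<\infty\ \Leftrightarrow\ \sup H<\infty .
$$
If (\ref{convex}) holds, the first two implications are also equivalences. In that case Figure \ref{table} gives the fate of all the solutions of Theorem \ref{main}, Proposition \ref{any} and Theorem \ref{stab}.
\end{Theorem}

\begin{proof}
We have $(n-1)H'=\Pi\leq\sqrt{2V}$, and $\Pi\sim\sqrt{2V}$ if $H$ is bounded. This proves the third statement. Put $y:=H/\Pi$ and $r:=V/V'$. Then (\ref{ref}) gives
\begin{equation}\label{y}
\frac{y'}{1+m^2y^2}=\frac1{n-1}-\frac y{2r},\qquad (\log a)'=y,\qquad t'=\left(\frac{1+m^2y^2}{2V}\right)^{1/2}.
\end{equation}
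The nonnegative function $\Phi:=(2m^2)^{-1}\log(1+m^2y^2)$ satisfies
$$
\Phi'=\frac y{n-1}-\frac{y^2}{2r}\leq-\frac y{n-1}+\frac{2r}{(n-1)^2}.
$$
We multiply by the nonincreasing weight $V^{-\alpha}$, $\alpha\in\{0,\frac12\}$, and integrate by parts:
$$
\int_{\phi_1}^{\phi_+}yV^{-\alpha}d\phi\leq C+\frac2{n-1}\int_{\phi_1}^{\phi_+}rV^{-\alpha}d\phi .
$$
The choice $\alpha=0$ gives the second implication. For the first one we take $\alpha=\frac12$, and we note that
$$
t'\leq(1+my)V^{-1/2},\qquad V^{-1/2}\leq rV^{-1/2}+V'V^{-3/2},
$$
where the last term is integrable.

Now assume (\ref{convex}). Then $r'=1-VV''/V'^2\leq\kappa$ for some $\kappa\geq1$. Choose $\varepsilon>0$ with $2(n-1)\kappa\varepsilon<1$ and $y(\phi_1)>\varepsilon r(\phi_1)$. At a first point where $y=\varepsilon r$, (\ref{y}) would give $y'\geq\frac1{2(n-1)}>\varepsilon r'$, which is impossible. Hence $y>\varepsilon r$. It follows that $(\log a)'\geq\varepsilon V/V'$ and $t'\geq\varepsilon\sqrt V/V'$, which proves the converses.

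Finally, $J_H<\infty$ implies $\phi_+<\infty$, hence $J_a<\infty$ by (\ref{V}). Also $J_a<\infty$ implies $J_t<\infty$. So the four cases of Figure \ref{table} are exhaustive and mutually exclusive.
\end{proof}

\begin{Remark}
For $V=\exp(c\phi^2)$, $c>0$, $\phi\geq1$, the integral $J_a$ diverges logarithmically. This potential therefore produces a Big Rip, although the scale factor grows so slowly that it appeared to stay bounded in the numerical study \cite{st}.
\end{Remark}

The last condition in (\ref{V}) cannot be replaced by $V'>0$. The next result also shows that, among all increasing potentials, no criterion involving only $V$ decides whether the lifetime is finite.

\begin{Proposition}
There is a smooth potential on $[0,\infty)$, with $V(0)=m^2$, $V'>0$ and $V\to\infty$, for which the solution of (\ref{ref}) with $H(0)=1$ ends in a Big Rip, whereas $t_+=\infty$ whenever $1<H(0)<\sqrt2$.
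\end{Proposition}

\begin{proof}
We write the equation as $(n-1)H'=\Pi=(2V-m^2H^2)_+^{1/2}$. Its right side is continuous and nonincreasing in $H$. So the solutions are unique forward in $\phi$, and they depend continuously on $V$ for locally uniform convergence. If $V'>0$, then $\Pi$ stays positive, because $(\Pi^2/2)'=V'-nH\Pi$, and distinct solutions are strictly ordered. Let $H_*$ and $H_j$, $j\geq1$, be the solutions with initial values $1$ and $1+1/(j+3)$.

We start from any $V$ on $[0,\psi_1]=[0,1]$ with $V(0)=m^2$ and $V'>0$. Suppose that $V$ has been constructed on $[0,\psi_j]$, with $V'>0$, and put $d:=H_j(\psi_j)-H_*(\psi_j)>0$. For a large $\Omega$, put $\psi:=\psi_j+\Omega^{-2}$, and extend $V$ smoothly so that $V'>0$ on $[\psi_j,\psi)$ and $2V=\Omega^2$ on $[\psi,\infty)$. On $[\psi_j,\psi]$, both $H_*$ and $H_j$ change by $O(\Omega^{-1})$. Since $\Pi'\geq-nH$, the solution $H_*$ crosses this interval in a cosmic time $O(\Omega^{-2})$.

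Beyond $\psi$ we write $mH=\Omega\sin\vartheta$ and $\Pi=\Omega\cos\vartheta$. Then $\vartheta'=m/(n-1)$ until $\vartheta$ reaches $\pi/2$. At $\psi$ both angles are $O(\Omega^{-1})$, and $\vartheta_j-\vartheta_*\geq d/\Omega$. Let $\psi_{j+1}$ be the point where $\vartheta_j$ reaches $\pi/2$. For large $\Omega$ we have $\psi_{j+1}>\psi_j+1$. The time $\int d\phi/\Pi$ needed to cross $[\psi_j,\psi_{j+1}]$ is infinite for $H_j$, and it is $O(\Omega^{-1}\log\Omega)$ for $H_*$. Meanwhile $\log a_*$ gains at least $m^{-1}\int_\psi^{\psi_{j+1}}\tan\vartheta_*\,d\phi$, which tends to infinity with $\Omega$. We fix $\Omega\geq j$ so large that the crossing time of $H_*$ is less than $2^{-j}$ and this gain exceeds $1$.

Now add to $V$ a small positive multiple of a smooth function which vanishes on $[0,\psi_j]$ and has a positive derivative beyond. Then $V'>0$ on $[0,\psi_{j+1}]$, and the two inequalities for $H_*$ persist. By Fatou's lemma, the crossing time of $H_j$ exceeds $1$ if the multiple is small enough. This completes the induction.

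For $H_*$ we obtain $t_+<\infty$ and $a_*\to\infty$, hence also $H_*\to\infty$. A solution with $1<H(0)<\sqrt2$ lies above $H_j$ for all large $j$. Its $\Pi$ is then smaller, so it needs a time greater than $1$ to cross each of the corresponding intervals.
\end{proof}

\section{Conclusion}

The Big Rip, the Big Freeze and the Sudden Singularity of a phantom scalar field are not artefacts of the FLRW symmetry. They occur for open sets of data, with any closed spatial topology and in the presence of collisionless matter. At the singularity the rescaled spatial geometry freezes, and the Ricci curvature dominates the Weyl curvature. For exponential potentials in dimension $n=3$, Theorem \ref{geom} shows that $w=-5/3$ separates null completeness from null incompleteness, as it does for FLRW metrics \cite{fl}, but it is not a threshold of stability. Our results do not describe strongly inhomogeneous regions, where a collapse such as the one observed in \cite{sbw} may occur. They do show that such regions cannot prevent the singularity above a ball satisfying the hypotheses of Theorem \ref{main}. We have not tried to optimize the exponent $\gamma$ in (\ref{V}).

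\section{Appendix}

We prove Lemma \ref{back}. For use in Section 4, we begin with the slightly more general system
\begin{equation}\label{app0}
m^2H^2+\Pi^2=2V,\qquad H'=\frac{\chi\Pi}{n-1},\qquad \frac{a'}a=\frac{\chi H}\Pi,
\end{equation}
where $\chi$ is positive and bounded. With $z:=\Pi/H$ we have $2V=H^2(m^2+z^2)$, hence
$$
\frac{V'}V=\frac{2\chi z}{n-1}+\frac{2zz'}{m^2+z^2},\qquad \left(\log(aH)\right)'=\chi\left(\frac1z+\frac z{n-1}\right).
$$
By (\ref{V}) there is $c>0$, depending only on $n$, $V$ and $\sup\chi$, such that $z'>0$ whenever $z\leq ce^{-\gamma\phi}$. If the solution starts at $\phi_1$, we get
\begin{equation}\label{app2}
z(\phi)\geq\min\left(z(\phi_1),ce^{-\gamma\phi}\right),\qquad \left(\log(aH)\right)'\geq\frac{2\chi}{\sqrt{n-1}}.
\end{equation}

From now on $\chi=1$ and (\ref{adm}) holds at $\phi_1$. By (\ref{app2}), $\Pi$ is bounded away from zero on compact subintervals of $[\phi_1,\phi_+)$, so the solution exists up to $\phi_+$. The functions $a$, $H$, $L$ increase, $L\geq\sqrt V\to\infty$, and $H^2\leq V$. This gives $M^{-1}a\leq\HH\leq L$. From (\ref{adm}) and (\ref{app2}) we also get
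\begin{equation}\label{app3}
e^{4\gamma\phi}\leq M\HH\leq ML,\qquad V\leq Ce^{2\gamma\phi}\Pi^2\leq CL^{1/2}\Pi^2 .
\end{equation}
Multiplying the last inequality by $a^2$ completes the proof of (\ref{b1}).

Next, $V^{1/4}\leq VH^{-3/2}=\frac12(m^2H^{1/2}+\Pi^2H^{-3/2})$. We have $H\,dt=da/a$ and $\Pi^2dt=(n-1)\,dH$, with $a\geq1$ and $H\geq M^{-1}$. Therefore
$$
\int_0^{\tau_+}L^{1/2}d\tau=\int_0^{t_+}a^{-1/2}V^{1/4}dt\leq C\int_1^\infty\frac{da}{a^{3/2}}+C\int_{1/M}^\infty\frac{dH}{H^{3/2}}\leq C .
$$
Since $L$ increases and $\HH\leq\dot L/L$, this implies (\ref{b2}).

Finally $\HH=\dot a/a$, $P=\dot\phi$ and $B=\dot\Pi/\Pi+n\HH$, so
$$
\ell=(n+1)\log\frac a{a(\phi_1)}+\phi-\phi_1+\log\frac\Pi{\Pi(\phi_1)} .
$$
We use $a\leq ML$, $\Pi\leq\sqrt2L$, $\Pi(\phi_1)\geq M^{-2}e^{-\gamma\phi}$ and (\ref{app3}) to obtain
$$
\ell\leq\left(n+2+\frac{1+\gamma}{4\gamma}\right)\log(ML)+C\leq3n\log L+C .
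$$
Hence $\int\omega L^{-1/8}d\tau\leq C\int_0^\infty e^{-\ell/(24n)}d\ell\leq C$, and (\ref{b3}) is proved.

\end{document}
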